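\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\XX{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\hPhi}{\widehat\Phi}

\begin{document}

\title[Equilibrium states of Lorenz maps]{Equilibrium States of Lorenz Maps and Mod One Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every H\"older potential on the coding space of a transitive map $x\mapsto\beta x+\alpha \pmod 1$, $\beta>1$, is hyperbolic: its pressure exceeds its integral against every invariant measure. This settles the case of a conjecture of Buzzi that was singled out by Climenhaga and Cyr. The result covers all transitive Lorenz maps of positive entropy, with no condition on the critical orbits. It follows that each H\"older potential of such a map has exactly one equilibrium state.
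\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The geometric models \cite{GW} of the attractor found by Lorenz \cite{Lo} reduce a three-dimensional flow to an interval map with two increasing branches. When such a Lorenz map is transitive and has positive entropy, a change of coordinates going back to Parry \cite{Pa} puts it in the form
\begin{equation}\label{linear}
f(x)=\beta x+\alpha \pmod 1,\qquad \beta>1,\quad 0\le\alpha<1 .
\end{equation}

The classical thermodynamic formalism for piecewise monotone maps \cite{HK,DKU} needs the pressure of the potential to be larger than its supremum, at least after averaging along orbits. Potentials with this property are called hyperbolic. For a transitive subshift of finite type with positive entropy, every H\"older potential is hyperbolic. Buzzi \cite{Bu} proved the same for transitive \emph{continuous} piecewise monotone maps, and conjectured that continuity is not needed. The conjecture holds for the maps \eqref{linear} with $\alpha=0$, by Climenhaga and Thompson \cite{CT}, and for the subshift factors of their codings, by Climenhaga and Cyr \cite{CC}. The latter authors point to the family \eqref{linear} with $\alpha\ne0$ as the natural next case, and record that the conjecture is open for it \cite[Section 1]{CC}. Theorem~\ref{thmA} settles this case.

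The difficulty comes from the two critical orbits, those of $0$ and $1$. When $\alpha=0$, any admissible word can be turned, by changing one letter, into a word after which every continuation is allowed. When both critical orbits are recurrent, each of them may obstruct the attempts to leave the other, and no such correction is available.

Our starting point is the idea behind Brand\~ao's theorem \cite{Br} that a contracting Lorenz map without periodic attractors has a single topological attractor, although it has two critical values. The two critical orbits come from one discontinuity and cannot behave independently. In \cite[Sections 4--6]{Br} this is exploited through intervals next to the discontinuity that are bounded by periodic points. A branch of the return map to such an interval is full unless a critical orbit truncates it, and the pre-orbits of points are dense in the attractor.

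We give a weighted version of this scheme. Dense pre-orbits provide a measure adapted to the potential. Periodic points on alternate sides of the discontinuity provide the intervals. If hyperbolicity fails, the full branches over these intervals force a certain number $\Delta$, built from Birkhoff sums along both critical orbits, to be positive. A new inequality, Lemma~\ref{chain}, then shows that the close returns of the two critical orbits must reach the discontinuity along a common past, and this forces $\Delta\le0$. The argument depends on there being only two critical orbits, and we claim nothing about general piecewise monotone maps.

\section{Statement of the Main Results}\label{main}

\begin{Definition}[Mod one maps]
A \emph{mod one map} is a map $f:[0,1)\to[0,1)$ of the form $f=F \bmod 1$, where $F:[0,1]\to\RR$ is continuous and strictly increasing, and $0\le F(0)<1$.
\end{Definition}

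The maps \eqref{linear} are examples. A Lorenz map $g$ with discontinuity $c$, expanding or contracting, gives another one when it is restricted to its invariant core $[g(c_+),g(c_-))$ and rescaled. We call $f$ \emph{transitive} if, given two open intervals, some iterate of the first meets the second. Intervals are always assumed to be non-empty.

The \emph{letters} are the integers $i$ for which $Z(i)=\{x\in(0,1)\,;\,i<F(x)<i+1\}$ is non-empty. A word $w=w_0\cdots w_{n-1}$, of length $|w|=n$, is \emph{admissible} if its \emph{cylinder} $Z(w)=\bigcap_{j<n}f^{-j}Z(w_j)$ is non-empty. In that case $f^n$ maps the open interval $Z(w)$ increasingly onto an open interval $D(w)$. For the empty word we set $Z(\emptyset)=D(\emptyset)=(0,1)$. The \emph{coding space} $\Sigma$ consists of the sequences all of whose prefixes are admissible. The shift acts on $\Sigma$, and its topological entropy is by definition that of $f$.

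A \emph{potential} is a continuous function $\ph:\Sigma\to\RR$. We write $S_n\ph$ for its Birkhoff sums, and $M(w)$ for the maximum of $S_{|w|}\ph$ over the sequences that begin with $w$. The \emph{pressure} is
$$
P(\ph)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}e^{M(w)}=\sup_\mu\Big(h(\mu)+\int\ph\,d\mu\Big),
$$
where $w$ ranges over admissible words and $\mu$ over invariant probabilities. A measure attaining the supremum is an \emph{equilibrium state}. The potential is \emph{hyperbolic} if $\sup S_n\ph<nP(\ph)$ for some $n$. Equivalently, all of its equilibrium states have positive entropy.

For $r\ge0$ put
$$
\eps_r=\sup\big\{|S_n\ph(x)-S_n\ph(y)|\,;\ n\ge1,\ x,y\in\Sigma\text{ share their first }n+r-1\text{ letters}\big\}.
$$
The potential satisfies the \emph{Walters condition} \cite{Wa} if $\eps_r\to0$. Then $(\eps_r)_{r\ge0}$ is finite and non-increasing. Potentials with summable variations, and in particular H\"older potentials, satisfy this condition.

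\begin{maintheorem}\label{thmA}
Let $f$ be a transitive mod one map with positive entropy. Then every potential on its coding space that satisfies the Walters condition is hyperbolic.
\end{maintheorem}

\begin{maintheorem}\label{thmB}
Let $f$ be as in Theorem~\ref{thmA}. Every potential with summable variations has exactly one equilibrium state, and this measure has positive entropy. If $\ph$ and $\psi$ are two such potentials, then $t\mapsto P(\ph+t\psi)$ is continuously differentiable on $\RR$.
\end{maintheorem}

For expanding maps the result can be stated without the coding. The \emph{branches} of $f$ are the half-open intervals on which the integer part of $F$ is constant.

\begin{maintheorem}\label{thmC}
Let $f$ be a transitive mod one map with $|F(x)-F(y)|\ge\lambda|x-y|$ for some $\lambda>1$ and all $x,y$. Let $\psi:[0,1)\to\RR$ be H\"older on each branch. Then exactly one $f$-invariant probability maximizes $h(\mu)+\int\psi\,d\mu$, and it has positive entropy.
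\end{maintheorem}

The earlier results that we know for these maps restrict either the map or the potential. Hofbauer and Keller \cite{HK} obtained hyperbolicity under a local specification property. For $\alpha=0$, uniqueness of equilibrium states is due to Walters \cite{Wa2} and to Climenhaga and Thompson \cite{CT}; the latter only need $\eps_r$ to be bounded. Carapezza, L\'opez and Robertson \cite{CLR} proved uniqueness when $\beta>2$ and the orbit of $0$ stays away from $1$. Bronzi and Oler \cite{BO} treated an open and dense set of potentials for expanding Lorenz maps. For smooth interval maps, see Li and Rivera-Letelier \cite{LR}. Among our tools, the cutting times of Section~\ref{cut} are Hofbauer's \cite{Ho2} (see also \cite{KS}), and Lemma~\ref{measure} is a form of Patterson's construction of conformal measures \cite{DU}.

\section{Preliminary Results}\label{prelim}

In Sections~\ref{prelim}--\ref{past}, $f$ is a transitive map of the form \eqref{linear}, and $\ph$ satisfies the Walters condition and $P(\ph)=0$. We write $K=\eps_0$ and $\eps(w)=\eps_{|w|}$. Note that $|D(w)|=\beta^{|w|}|Z(w)|$.

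Let $\XX$ be the complement in $[0,1)$ of the grand orbits of $0$ and of $F(1)\bmod1$. It is completely invariant, its complement is countable, and it contains no endpoint of any $Z(w)$ or $D(w)$. We identify a point of $\XX$ with its itinerary in $\Sigma$, and $\inf_J$ stands for the infimum over $J\cap\XX$.

The first lemma is the strong transitivity of $f$; compare \cite[Section 6]{Br}. It is well known, and we prove the form that we need in the Appendix.

\begin{Lemma}\label{strong}
For every open interval $J$ there is $n_0$ such that $\XX\subset\bigcup_{n\le n_0}f^n(J)$.
\end{Lemma}

\begin{Lemma}\label{measure}
There is a finitely additive probability $\nu$, defined on all subsets of $(0,1)$ and positive on open intervals, such that
\begin{equation}\label{conformal}
\nu(J)\ge\exp\big(\inf\nolimits_JS_n\ph\big)\,\nu(f^n(J))
\end{equation}
whenever $J$ is an open interval contained in a cylinder $Z(w)$ with $|w|=n$.
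\end{Lemma}

\begin{proof}
Fix $x_0\in\XX$. For $s>0$ the measure
$$
\sum_{j\ge0}\ \sum_{f^j(y)=x_0}e^{S_j\ph(y)-js}\,\delta_y
$$
is finite, because $P(\ph)=0$ and $f^j$ is injective on each cylinder of a word of length $j$. Let $\nu_s$ be its normalization. Pulling back the atoms that lie in $f^n(J)$, we get $\nu_s(J)\ge\exp(\inf_JS_n\ph-ns)\,\nu_s(f^n(J))$. By Tychonoff's theorem, $\nu_s$ has a cluster point $\nu$ as $s\downarrow0$ for the topology of setwise convergence. It is finitely additive, it satisfies \eqref{conformal}, and $\nu(\XX)=1$.

Given an open interval $J$, finitely many intervals $f^{|w|}(J\cap Z(w))$ cover $\XX$, by Lemma~\ref{strong}. One of them has positive measure, and so $\nu(J)>0$ by \eqref{conformal}.
\end{proof}

\begin{Corollary}\label{cover}
If $J\subset Z(w)$ is an open interval and $f^{|w|}(J)\supset J$, then $\inf_JS_{|w|}\ph\le0$.
\end{Corollary}

We say that a family of admissible words \emph{decays} if, for each $R$, only finitely many of its words satisfy $M(w)\ge-R$. Our goal is to show that the family of all admissible words decays.

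\begin{Lemma}\label{large}
For every $\delta>0$, the family of words with $|D(w)|\ge\delta$ decays.
\end{Lemma}

\begin{proof}
Otherwise there are words $w_k$ with $|w_k|\to\infty$ and $M(w_k)\ge-R$, such that all $D(w_k)$ contain one open interval $G$ and the cylinders $Z(w_k)$ shrink to a point $y$. Pull back the two outer thirds of $G$ to $Z(w_k)$. One of the two resulting intervals, say $J_k$, is at positive distance from $y$. Hence a subsequence of the $J_k$ is pairwise disjoint. But $S_{|w_k|}\ph\ge-R-K$ on $J_k$, so by \eqref{conformal} the numbers $\nu(J_k)$ are bounded away from zero. This is impossible.
\end{proof}

\section{Cut Words and Periodic Points}\label{cut}

Let $a\in\Sigma$ be the sequence whose prefixes have cylinders of the form $(0,z)$, and let $b\in\Sigma$ be the one whose prefixes have cylinders of the form $(z,1)$. Prefixes of $a$ are said to be \emph{on side $0$}, and prefixes of $b$ \emph{on side $1$}.

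A non-empty prefix $T$ of $a$ or $b$ is a \emph{cut word} if deleting its last letter changes its cylinder. Each side has infinitely many cut words, the first of length one. We order the cut words of each side by length; an inequality between cut words always means that they are on the same side. We write $T^-$ for the cut word preceding $T$, with $T^-=\emptyset$ if $|T|=1$. Thus $Z(T^-)$ is the cylinder of the first $|T|-1$ letters of $T$.

Let $T$ be a cut word on side $1$, with $Z(T)=(z,1)$. Then $F(f^{|T|-1}(z))$ is an integer, so $D(T)$ has the form $(0,u)$. Let $\widehat T$ be the word obtained by lowering the last letter of $T$ by one. Its cylinder is adjacent to $Z(T)$ at $z$, and $D(\widehat T)$ has the form $(v,1)$. So $Ta$ and $\widehat Tb$ belong to $\Sigma$, and we define
$$
\Phi(T)=S_{|T|}\ph(Ta),\qquad \hPhi(T)=S_{|T|}\ph(\widehat Tb).
$$
On side $0$ everything is reflected: $D(T)$ has the form $(v,1)$, the word $\widehat T$ is obtained by raising the last letter, $\Phi(T)=S_{|T|}\ph(Tb)$ and $\hPhi(T)=S_{|T|}\ph(\widehat Ta)$. In both cases $|\Phi(T)-\hPhi(T)|\le K$. By this symmetry, it is enough to write each proof for one side.

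The interval $D(T)$ and the cylinders of the opposite side have a common endpoint, so they are nested. Let $q(T)$ be the shortest prefix on the opposite side whose cylinder is strictly contained in $D(T)$. It is a cut word, and
\begin{equation}\label{q}
Z(q(T))\subsetneq D(T)\subset Z(q(T)^-).
\end{equation}
For $|T|>1$, the \emph{tail} of $T$ is $\tau T=q(T^-)$. We call $T$ \emph{thin} if $\beta^{|T|}|Z(T^-)|\le1$. Words of length one are not thin. Finally, we put
$$
\rho(w)=\nu(Z(w)),\qquad \theta(T)=\rho(T)/\rho(T^-)\in(0,1).
$$

\begin{Lemma}\label{structure}
Let $T$ be a cut word with $|T|>1$. The concatenation $T^-\,\tau T$ is admissible, has the same length as $T$ and differs from it only in the last letter. Moreover $D(T^-\,\tau T)=D(\tau T)$, and
\begin{equation}\label{mass}
\rho(T^-)\,(1-\theta(T))\ge e^{\Phi(T^-)-\eps(\tau T)}\rho(\tau T).
\end{equation}
If $T$ is thin, then $T=T^-\,\widehat{\tau T}$ and $\widehat T=T^-\,\tau T$, and
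\begin{equation}\label{add}
\big|\Phi(T)-\Phi(T^-)-\hPhi(\tau T)\big|\le\eps(\tau T),\qquad
\big|\hPhi(T)-\Phi(T^-)-\Phi(\tau T)\big|\le\eps(\tau T).
\end{equation}
\end{Lemma}

\begin{proof}
Let $T$ be on side $1$ and let $B=\tau T$. By \eqref{q}, the points of $D(T^-)$ share their first $|B|-1$ letters with $a$, and they do not all have the same next letter. So the first cut word after $T^-$ has length $|T^-|+|B|$. Among the cylinders of that length inside $Z(T^-)$, the leftmost is $Z(T^-B)$ and the rightmost is $Z(T)$.

The map $f^{|T^-|}$ sends $Z(T^-B)\subset Z(T^-)\setminus Z(T)$ onto $Z(B)$. This gives $D(T^-B)=D(B)$. It also gives \eqref{mass}, by \eqref{conformal}, because $S_{|T^-|}\ph\ge\Phi(T^-)-\eps(B)$ on $Z(T^-)$.

If $T$ is thin, then $F(f^{|T|-1}(Z(T^-)))$ is an open interval of length at most one, and contains only one integer. So $Z(T^-)$ splits into just two cylinders, whence $\widehat T=T^-B$ and $T=T^-\widehat B$. Splitting the Birkhoff sums along $T^-\widehat Ba$ and $T^-Bb$ at time $|T^-|$ gives \eqref{add}.
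\end{proof}

\begin{Lemma}\label{heavy}
Given $R$ and $N$, every sufficiently long cut word $T$ with $\Phi(T)\ge-R$ is thin and satisfies $|D(T)|\le1/N$ and $\min\{|T^-|,|q(T)|,|\tau T|\}\ge N$.
\end{Lemma}

\begin{proof}
Let $|T|\to\infty$ with $\Phi(T)\ge-R$. Clearly $|T^-|\to\infty$. The function $M$ stays bounded below on three words: $T$, the word $T^-\,\tau T$, and $T$ without its last letter. By Lemma~\ref{large}, the lengths of their images tend to zero. These lengths are $|D(T)|$, $|D(\tau T)|$ and $\beta^{|T|-1}|Z(T^-)|$. The first limit and \eqref{q} give $|q(T)|\to\infty$, the second gives $|\tau T|\to\infty$, and the third gives thinness.
\end{proof}

\begin{Lemma}\label{loop}
If $U\le T$ are cut words and $D(U)\subset D(T)$, then $\Phi(T)\le\Phi(U)+2\eps(q(T))$.
\end{Lemma}

\begin{proof}
Write $T=Uw$ and $J=f^{|U|}(Z(T))$. Then $J\subset D(U)\subset D(T)=f^{|w|}(J)$, so $\inf_JS_{|w|}\ph\le0$ by Corollary~\ref{cover}. For $x\in Z(T)\cap\XX$, both $f^{|U|}(x)$ and $f^{|T|}(x)$ lie in $D(T)\subset Z(q(T)^-)$. Therefore
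$$
\Phi(T)\le S_{|T|}\ph(x)+\eps(q(T))\le\Phi(U)+S_{|w|}\ph(f^{|U|}(x))+2\eps(q(T)).
$$
Now take the infimum over $x$.
\end{proof}

A cut word $T$ is a \emph{record} if $D(T)\subsetneq D(U)$ for all cut words $U<T$. Every cut word $T$ has a record $U\le T$ with $D(U)\subset D(T)$. Long records produce periodic points next to the discontinuity, and the intervals that these points bound will play the role of the nice intervals of \cite{Br}.

Fix $n_1\ge2$ such that $\beta^n-1\ge\beta^{n-1}$ for all $n\ge n_1$. For a record $T$ with $|T|\ge n_1$, let $V(T)\subset(0,1)$ be the open interval that shares with $Z(T)$ the endpoint $0$ or $1$ and has length
\begin{equation}\label{V}
|V(T)|=\frac{|D(T)|}{\beta^{|T|}-1}<|D(T)|.
\end{equation}

\begin{Lemma}\label{periodic}
Let $T$ be a record with $|T|\ge n_1$. Then $Z(T)\subsetneq V(T)\subsetneq Z(T^-)$. The endpoint of $V(T)$ in $(0,1)$ lies in $Z(\widehat T)$ and is fixed by $f^{|T|}$, and $f^{|T|}$ maps $V(T)\cap Z(\widehat T)$ onto $V(T)$. Moreover $\hPhi(T)\le\eps(T)$.
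\end{Lemma}

\begin{proof}
Let $T$ be on side $1$, with $n=|T|$, $D(T)=(0,u)$, $Z(T)=(z,1)$ and $V(T)=(p,1)$. As $T$ is a record,
$$
|Z(T^-)|=\beta^{-|T^-|}|D(T^-)|>\beta^{1-n}u\ge|V(T)|>\beta^{-n}u=|Z(T)|.
$$
Let $G(x)=1+u+\beta^n(x-1)$. The cylinder $Z(\widehat T)$ is the part of $Z(T^-)$ where $0<G<1$, and $f^n=G$ on it. We have $G(p)=p$ and $G(z)=1$, so $p\in Z(\widehat T)$ and $f^n((p,z))=V(T)$.

By Corollary~\ref{cover}, $\inf_{(p,z)}S_n\ph\le0$. Since $V(T)\subset Z(T^-)$, the points of $(p,z)$ share their first $2n-1$ letters with $\widehat Tb$. Hence $\hPhi(T)\le\eps_n$.
\end{proof}

\section{Alternating Closest Returns}\label{returns}

For $i=0,1$, let $L_i$ be the upper limit of $\Phi(T)$ as $|T|\to\infty$ along the cut words of side $i$. We want to prove that $L_0=L_1=-\infty$. Until the end of Section~\ref{past} we assume the contrary:
\begin{equation}\tag{H}
\max\{L_0,L_1\}>-\infty .
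\end{equation}

\begin{Lemma}\label{Delta}
Both $L_0$ and $L_1$ are finite, and $\Delta:=L_0+L_1$ satisfies
$$
0\le\limsup_{|T|\to\infty}\hPhi(T)\le\Delta,
$$
where $T$ ranges over all cut words. On each side $i$ there are records $U_n$ with $|D(U_n)|\to0$ and $\Phi(U_n)\to L_i$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{periodic}, $\Phi$ is bounded above on records. By Lemma~\ref{loop} it is bounded above on all cut words. So $L_0,L_1<+\infty$.

Suppose that $|T|\to\infty$ with $\hPhi(T)$ bounded below. By Lemma~\ref{heavy}, $T$ is eventually thin, and the lengths of $T^-$ and $\tau T$ tend to infinity. These two words are on opposite sides, so \eqref{add} gives $\limsup\hPhi(T)\le L_0+L_1$.

Choose $i$ with $L_i>-\infty$, and cut words $T_n$ on side $i$ with $|T_n|\to\infty$ and $\Phi(T_n)\to L_i$. By Lemma~\ref{heavy} and \eqref{add}, $|\tau T_n|\to\infty$ and
$$
\hPhi(\tau T_n)\ge\Phi(T_n)-\Phi(T_n^-)-o(1)\ge-o(1).
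$$
Therefore $0\le\limsup\hPhi\le L_0+L_1$, and both numbers are finite.

In particular $T_n$ can be chosen on either side. Take records $U_n\le T_n$ with $D(U_n)\subset D(T_n)$. Then $|D(U_n)|\to0$, so $|U_n|\to\infty$, and $\Phi(U_n)\ge\Phi(T_n)-o(1)$ by Lemmas~\ref{heavy} and~\ref{loop}.
\end{proof}

Choose a record $X_0$ with $|X_0|\ge n_1$, so long that $|V(X_0)|<|D(T)|$ for all cut words $T$ of length less than $n_1$. Given $X_k$, let $X_{k+1}$ be the shortest cut word on the opposite side such that
$$
D(X_{k+1})\subset V(X_k).
$$
It exists by Lemma~\ref{Delta}, and it is a record. We have $|X_1|\ge n_1$, and item (1) below shows inductively that $|X_k|\ge n_1$ for all $k$. So the construction can always be continued.

\begin{Lemma}\label{alternate}
The following hold for every $k\ge0$.
\begin{enumerate}
\item $X_{k+2}>X_k$.
\item If $T\le X_{k+1}$ and $|T|>1$, then $\tau T\le X_k$.
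\item If $X_{k+1}$ is thin, then $\tau X_{k+1}<X_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{V}, $|V(X_{k+1})|<|D(X_{k+1})|\le|V(X_k)|<|D(X_k)|$. As $X_k$ is a record, this proves (1). In (2) we have $D(T^-)\supsetneq V(X_k)\supsetneq Z(X_k)$, so $q(T^-)\le X_k$.

If (3) fails, then $X_{k+1}=X_{k+1}^-\widehat X_k$ by Lemma~\ref{structure}. The periodic endpoint of $V(X_k)$ belongs to $D(X_{k+1}^-)\cap Z(\widehat X_k)$ and is fixed by $f^{|X_k|}$. So it belongs to $D(X_{k+1})$, which contradicts $D(X_{k+1})\subset V(X_k)$.
\end{proof}

Write $L(T)=L_i$ when $T$ is on side $i$. The next result says that the Birkhoff sums along a critical orbit cannot recover from a large loss at one of the words $X_k$.

\begin{Proposition}\label{norecovery}
$\displaystyle\liminf_{k\to\infty}\big(\Phi(X_k)-L(X_k)\big)\ge-2\Delta$.
\end{Proposition}

\begin{proof}
Otherwise, by symmetry, we may assume that there are $\eta\in(0,1)$ and arbitrarily large $k$ such that $X=X_{k+1}$ is on side $1$ and
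$$
\Phi(X)\le L_1-2\Delta-\eta .
$$
Put $\gamma=\eta/14$, $\Gamma=L_1-\Delta-\eta+6\gamma$ and $V=V(X_k)$. Choose $N$ such that $\eps_N\le\gamma$ and $\Phi(W)\le L(W)+\gamma$ for all cut words with $|W|\ge N$. Applying Lemma~\ref{heavy} twice, take $k$ so large that $|X_k|\ge N$ and the following holds:
\begin{quote}
if $T>X$ and $\Phi(T)>\Gamma$, then $T$ is thin and $B=\tau T$ has length at least $N$; if in addition $\hPhi(B)\ge-1$, then $B$ is thin and $|B^-|,|\tau B|\ge N$.
\end{quote}

Call a cut word $B\ge X_k$ \emph{dominant} if $\hPhi(B)\ge-3\gamma$ and $f^{|B|}$ maps some subinterval of $V\cap Z(\widehat B)$ onto $V$. The points of $V$ share their first $|X_k|-1$ letters with $a$. So, by \eqref{conformal}, that subinterval has measure at least $e^{-4\gamma}\nu(V)>\nu(V)/2$. The cylinders $Z(\widehat B)\subset Z(B^-)\setminus Z(B)$ are pairwise disjoint. Hence there is at most one dominant word.

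We shall prove by induction that
\begin{equation}\label{induction}
\Phi(T)\le\Gamma+2\gamma\qquad\text{for all cut words }T\ge X.
\end{equation}
As $\Gamma+2\gamma<L_1$, this contradicts the definition of $L_1$. Note that $\Phi(X)\le\Gamma$.

\smallskip
\emph{Claim. Let $T>X$ satisfy $\Phi(T)>\Gamma$, and suppose that \eqref{induction} holds for the cut words from $X$ to $T^-$. Then $B=\tau T$ is dominant and $T=T^-\widehat B$.}
\smallskip

The word $T$ is thin, so $T=T^-\widehat B$ and
\begin{equation}\label{step}
\Gamma<\Phi(T)\le\Phi(T^-)+\hPhi(B)+\gamma .
\end{equation}
It follows that $\hPhi(B)\ge-3\gamma$. So $B$ is thin, and \eqref{add} gives
\begin{equation}\label{letter}
\hPhi(B)\le L_0+\Phi(\tau B)+2\gamma\le\Delta+3\gamma .
\end{equation}

The word $\tau B$ is on side $1$ and is shorter than $T$. If $\tau B\ge X$, then \eqref{induction} and \eqref{letter} give $\hPhi(B)\le L_0+\Gamma+4\gamma=-4\gamma$, which is false. So $\tau B<X$. By Lemma~\ref{structure} and the definition of $X$, we get $D(\widehat B)=D(\tau B)\supset V$.

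Suppose that $B<X_k$. Then $D(T^-)\supset Z(B)\supset Z(X_k^-)\supset V\supset D(X)$, and Lemma~\ref{loop} gives $\Phi(T^-)\le\Phi(X)+2\gamma$. With \eqref{step} and \eqref{letter} we obtain $\Phi(T)\le\Phi(X)+\Delta+6\gamma\le\Gamma$, which is false. So $B\ge X_k$.

If $B>X_k$, then $Z(\widehat B)\subset Z(X_k)\subset V\subset D(\widehat B)$, so $B$ is dominant. If $B=X_k$, it is dominant by Lemma~\ref{periodic}. This proves the Claim.

\smallskip
Now let $T$ be as in the Claim, and let $U$ be the last cut word between $X$ and $T$ with $\Phi(U)\le\Gamma$. The Claim applies to every cut word after $U$ up to $T$. Hence $T=U\widehat B^{\,t}$, where $B$ is the dominant word and $t\ge1$. Some subinterval of $V\cap Z(\widehat B^{\,t})$ is mapped onto $V$ by $f^{t|B|}$. By Corollary~\ref{cover}, $S_{t|B|}\ph(\widehat B^{\,t}a)\le\eps(X_k)\le\gamma$. Therefore
$$
\Phi(T)\le\Phi(U)+\eps(B)+\gamma\le\Gamma+2\gamma,
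$$
which completes the induction.
\end{proof}

In particular $\Phi(X_k)$ is bounded below. So $X_k$ is thin for large $k$, and $|\tau X_k|\to\infty$.

\begin{Corollary}\label{balanced}
$\displaystyle\liminf_{k\to\infty}\min\{\theta(X_k),1-\theta(X_k)\}\ge e^{-5\Delta}$. In particular, $\Delta>0$.
\end{Corollary}

\begin{proof}
Put $r_k=\rho(X_k^-)$ and $y_k=\Phi(X_k^-)-\eps(\tau X_k)$. By \eqref{add}, Lemma~\ref{Delta} and Proposition~\ref{norecovery}, $y_k\ge L(X_k)-3\Delta-o(1)$. Hence
$$
y_k+y_{k+1}\ge-5\Delta-o(1).
$$
For large $k$, Lemma~\ref{alternate}(3) gives $\rho(\tau X_k)\ge r_{k-1}$. So \eqref{mass} yields
$$
r_k\ge r_k(1-\theta(X_k))\ge e^{y_k}r_{k-1}.
$$
By Lemma~\ref{alternate}(1), $\rho(X_k)\ge r_{k+2}$ and $r_{k-1}\ge r_{k+1}$. Consequently
$$
\theta(X_k)\ge\frac{r_{k+2}}{r_k}\ge e^{y_{k+1}+y_{k+2}},\qquad
1-\theta(X_k)\ge e^{y_k}\frac{r_{k+1}}{r_k}\ge e^{y_k+y_{k+1}}.
$$
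This proves the inequality. As the minimum is at most $1/2$, we get $\Delta>0$.
\end{proof}

\section{The Common Past of the Critical Orbits}\label{past}

The \emph{chain} of a cut word $T$ is the sequence $T_0,\dots,T_r$ in which $T_0=T$, $T_{i+1}=\tau T_i$ as long as $T_i$ is thin, and $T_r$ is the first word that is not thin. Along a chain the sides alternate and the lengths strictly decrease. Two chains that have a word in common coincide from that word on.

\begin{Lemma}\label{chain}
There is a constant $C$ such that every cut word $T$, with chain $T_0,\dots,T_r$, satisfies
$$
e^{\Phi(T)}\le C\,e^{2(\eps_1+\dots+\eps_r)}\ \prod_{W<T}\theta(W)\ \prod_{i=0}^{r-1}\frac{1-\theta(T_i)}{\theta(T_{i+1})},
$$
where the first product is over cut words.
\end{Lemma}

\begin{proof}
Let $g(T)=\exp\big(\max\{\Phi(T),\hPhi(T)\}\big)/\rho(T^-)$. If $T$ is thin, then \eqref{add} and \eqref{mass} give
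$$
g(T)\le e^{2\eps(\tau T)}\,\frac{1-\theta(T)}{\theta(\tau T)}\,g(\tau T).
$$
If $T$ is not thin, then $f^{|T|-1}$ maps $Z(T^-)$ onto an interval of length greater than $1/\beta$. Each such interval contains a member of a fixed finite family of open intervals, so its measure is bounded below. By \eqref{conformal}, $g(T)\le C$ for a constant $C$.

It remains to multiply these inequalities along the chain. We use that $\rho(T^-)=\prod_{W<T}\theta(W)$, and that $\sum_{i=1}^r\eps(T_i)\le\eps_1+\dots+\eps_r$ because the lengths $|T_i|$ are distinct.
\end{proof}

When this inequality is applied to two words on opposite sides, the denominators cancel unless the two chains meet.

\begin{Lemma}\label{meet}
Given $R$ and $N$, the following holds for all large $k$. If $X_{k-1}<T\le X_{k+1}$ and $\Phi(T)\ge-R$, then the chains of $T$ and $X_k$ have a common word of length at least $N$.
\end{Lemma}

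\begin{proof}
For large $k$ the word $T$ is thin and $|X_k|\ge N$. By Lemma~\ref{alternate}(2), $\tau T\le X_k$ and $\tau X_k\le X_{k-1}<T$. If $\tau T=X_k$ we are done. So suppose that $\tau T<X_k$, and that the two chains share no word of length at least $N$.

Let $\mathcal S$ be the set of cut words $W$ with $W<T$ or $W<X_k$. It contains $X_0,\dots,X_{k-1}$, and all the words of both chains other than $T$ and $X_k$. Repeated use of Lemma~\ref{alternate}(2) shows that each chain has at most $k+2+|X_0|$ words. As $\eps_r\to0$, the exponential factors in Lemma~\ref{chain} are $e^{o(k)}$, uniformly in $T$.

Multiply the inequalities of Lemma~\ref{chain} for $T$ and for $X_k$, and discard the factors $1-\theta(T)$ and $1-\theta(X_k)$. The total factor contributed by a word $W\in\mathcal S$ is
\begin{itemize}
\item $\theta(W)$, if $W$ is in neither chain;
\item $1-\theta(W)$, if $W$ is in exactly one chain and is not its last word;
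\item $1$, if $W$ is in exactly one chain and is its last word;
\item at most $1/\theta(W)$, if $W$ is in both chains.
\end{itemize}
The third case occurs at most twice. The fourth occurs only among the finitely many cut words of length less than $N$. By Corollary~\ref{balanced}, there is $c>0$ such that $\theta(X_j)\in[c,1-c]$ for all $j$. Thus
$$
e^{\Phi(T)+\Phi(X_k)}\le C_N\,e^{o(k)}(1-c)^k,
$$
where $C_N$ depends neither on $k$ nor on $T$. The left side is bounded away from zero, so this is impossible for large $k$.
\end{proof}

\begin{Theorem}\label{cutdecay}
Assumption \textup{(H)} is false. Consequently, the family of cut words decays.
\end{Theorem}

\begin{proof}
For a cut word $T$, let $T^\uparrow$ be the one of $T,\widehat T$ with the larger last letter, and let $T^\downarrow$ be the other one. Put
$$
\kappa(T)=S_{|T|}\ph(T^\uparrow a)-S_{|T|}\ph(T^\downarrow b).
$$
Then $\kappa=\Phi-\hPhi$ on side $1$, and $\kappa=\hPhi-\Phi$ on side $0$. If $U$ is in the chain of $T$, Lemma~\ref{structure} provides a word $w$ with $T^\uparrow=wU^\uparrow$ and $T^\downarrow=wU^\downarrow$. These two words share their first $|w|+|U|-1$ letters. Hence
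\begin{equation}\label{kappa}
|\kappa(T)-\kappa(U)|\le\eps(U).
\end{equation}

By Lemma~\ref{Delta} there are records $A_n$ on side $1$ and $B_n$ on side $0$, with lengths tending to infinity, such that $\Phi(A_n)+\Phi(B_n)\to\Delta$. Fix $N$. By Lemma~\ref{meet} with $T=X_{k+1}$, the last word of length at least $N$ in the chain of $X_k$ is one and the same word $U$ for all large $k$. Every long cut word $T$ satisfies $X_{k-1}<T\le X_{k+1}$ for some large $k$. So, by the same lemma, $U$ belongs to the chains of $A_n$ and $B_n$ for large $n$. Now \eqref{kappa} and Lemma~\ref{periodic} give
$$
\Phi(A_n)+\Phi(B_n)=\hPhi(A_n)+\hPhi(B_n)+\kappa(A_n)-\kappa(B_n)\le\eps(A_n)+\eps(B_n)+2\eps_N .
$$
Letting $n\to\infty$ and then $N\to\infty$, we obtain $\Delta\le0$. This contradicts Corollary~\ref{balanced}.

So $\Phi(T)\to-\infty$ as $|T|\to\infty$. The last assertion follows from $M(T)\le\Phi(T)+K$.
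\end{proof}

\section{Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}

\begin{proof}[Proof of Theorem~\ref{thmA}]
A transitive, piecewise continuous and piecewise monotone interval map with entropy $\log\beta>0$ is conjugate, by an increasing homeomorphism, to a map with slopes $\pm\beta$ \cite{Pa,AM}. For a mod one map the new map has the form \eqref{linear}, and the coding space is unchanged. Subtracting $P(\ph)$ from $\ph$, we are in the setting of Section~\ref{prelim}.

We use twice the following remark. Let $\mathcal A$ and $\mathcal B$ be decaying families, with $M\le-1$ on $\mathcal B$. Then the admissible concatenations of one word of $\mathcal A$ and any number of words of $\mathcal B$, in any order, form a decaying family. Indeed, $M$ is subadditive and is bounded above on $\mathcal A$. So a lower bound for $M$ on such a concatenation bounds the number of factors, and also bounds $M$ from below on each factor.

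\emph{The prefixes of $a$ and $b$ form a decaying family.} By Theorem~\ref{cutdecay}, there is $N$ such that $M\le-1$ on the cut words of length at least $N$. Choose $N'$ such that each side has a cut word with length in $[N,N']$. Let $v$ be a prefix with $|v|\ge N'$. Write $v=Tv'$, where $T$ is the longest cut word that begins $v$. Then $|T|\ge N$, and by Lemma~\ref{structure} the word $v'$ is a prefix on the opposite side. Repeating this, we write $v$ as a concatenation of cut words of length at least $N$ and one word of length less than $N'$. The remark applies.

\emph{The family of all admissible words decays.} The left endpoint of $D(w)$ is the left endpoint of $D(v)$ for some suffix $v$ of $w$, possibly empty, that is a prefix of $a$. This follows by induction from $D(wi)=f(D(w)\cap Z(i))$. Indeed, if $D(w)\cap Z(i)$ has the same left endpoint as $D(w)$, then $vi$ is again such a suffix; otherwise the left endpoint of $D(wi)$ is $0$. The same holds for right endpoints and prefixes of $b$.

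Now choose $N$ such that $M\le-1$ on the prefixes of $a$ and $b$ of length at least $N$. Remove such prefixes from the end of $w$ for as long as possible. If $w'$ is the word that remains, the endpoints of $D(w')$ lie in a finite set that depends only on $N$. So $|D(w')|\ge\delta$ for some $\delta>0$ independent of $w$. By Lemma~\ref{large}, the remark applies again.

In particular $\sup S_n\ph<0=nP(\ph)$ for all large $n$.
\end{proof}

The passage from hyperbolicity to uniqueness is standard; see \cite{DKU,BS}. It uses the \emph{Markov diagram} of $f$. The vertices of this graph are the non-empty intervals $D(w)\cap Z(i)$, labelled by $i$. There is an arrow from a vertex $I$ to each non-empty $f(I)\cap Z(j)$. Reading labels maps the shift on infinite paths to $\Sigma$. This map is countable-to-one, so it preserves the entropy of invariant measures. We need two results.
\begin{itemize}
\item (Hofbauer \cite{Ho}.) Every ergodic measure on $\Sigma$ with positive entropy is the image of an ergodic invariant probability on the space of paths.
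\item (Buzzi and Sarig \cite[Theorem 1.1]{BS}.) On a transitive countable Markov shift, a potential that is bounded above and has summable variations and finite pressure has at most one equilibrium state.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may again assume that $f$ has the form \eqref{linear}. Equilibrium states exist because the shift is expansive, and they have positive entropy by Theorem~\ref{thmA}. By the ergodic decomposition, it is enough to compare two ergodic ones, $\mu$ and $\mu'$. Lift them to the Markov diagram. Each lift is carried by one irreducible component, and is an equilibrium state there for the lifted potential. By the theorem of Buzzi and Sarig, it remains to see that the two components coincide.

Let $I$ and $I'$ be vertices charged by the lifts of $\mu$ and $\mu'$. As $\mu'$ has no atoms, there is a path that starts at $I'$, returns to $I'$ infinitely often, and is labelled by the itinerary of a point $x\in I'\cap\XX$. By Lemma~\ref{strong}, some vertex $I''$ containing $x$ can be reached from $I$. The cylinders of long initial words of the itinerary of $x$ lie in $I'\cap I''$. So the paths from $I'$ and from $I''$ labelled by this itinerary eventually coincide. Hence $I'$ can be reached from $I$. By symmetry the two components coincide, and $\mu=\mu'$.

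Let $\mu_t$ be the equilibrium state of $\ph+t\psi$. Uniqueness and the upper semicontinuity of entropy imply that $\mu_t$ depends continuously on $t$. The convex function $t\mapsto P(\ph+t\psi)$ thus has the continuous subgradient $\int\psi\,d\mu_t$, and so it is continuously differentiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We have $|Z(w)|\le\lambda^{-|w|}$. So $f$ has positive entropy, and there is a H\"older map $\pi:\Sigma\to[0,1]$ that sends each sequence to the point to which its cylinders shrink. Let $\psi_i$ be the continuous extension of $\psi$ to the closure of the $i$-th branch. Then $\ph(x)=\psi_{x_0}(\pi(x))$ is a H\"older potential.

The itinerary with respect to the branches is a Borel injection $\iota:[0,1)\to\Sigma$. It conjugates $f$ to the shift, it satisfies $\ph\circ\iota=\psi$, and its image has countable complement. The unique equilibrium state of $\ph$ is ergodic and has positive entropy, so it has no atoms and is carried by the image of $\iota$. The corresponding measure on $[0,1)$ is therefore the unique maximizer.
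\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{strong}]
We may assume that $J$ is a cylinder. Regard $f$ as a map from $(\RR/\ZZ)\setminus\{0\}$ to $\RR/\ZZ$, discarding the point $0$ before each iteration. The set $U=\bigcup_{n\ge0}f^n(J)$ is open, and it is dense by transitivity.

Let $\delta$ be the smallest among $|J|$ and the lengths of those components of $U\setminus\{0\}$ that have $0$ as an endpoint. If a component of $U\setminus\{0\}$ has length at least $\delta$, then its image is a connected subset of $U$ of length at least $\delta$. A component of $U\setminus\{0\}$ that meets this image either contains it or has $0$ as an endpoint. By induction on $n$, every component that meets $f^n(J)$ has length at least $\delta$. So there are finitely many components, and $U$ has finite complement.

The map $f$ acts on the germs of one-sided punctured neighborhoods of points of the circle. This action is surjective because $\beta>1$. Call a germ \emph{covered} if it has a representative contained in some $f^n(J)$. Germs at points of $U$ are covered, and so are images of covered germs. Thus the uncovered germs form a finite set $\mathcal F$ with $f^{-1}(\mathcal F)\subset\mathcal F$. By surjectivity, $f$ permutes $\mathcal F$, and each germ of $\mathcal F$ has a single pre-image.

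Suppose that $\mathcal F\ne\emptyset$. Let $H$ be the union of the representatives of its germs of a small length $r$. Then $f^{-1}(H)$ is the union of the representatives of length $r/\beta$, so $f^{-1}(H)\subset H$. The iterates of an interval disjoint from $H$ never meet $H$, against transitivity.

So all germs are covered. By compactness, $\bigcup_{n\le n_0}f^n(J)$ has finite complement for some $n_0$. The intervals $f^{|w|}(J\cap Z(w))$ with $|w|\le n_0$ then form a finite family with dense union. Their endpoints are not in $\XX$, so they cover $\XX$.
\end{proof}

\end{document}
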